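\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Universal Bounds for Codes of Given Minimum and Maximum Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova that bounds the size and the energy of $q$-ary codes with distances in a prescribed range. Both bounds come from one observation: a certain cone of positive definite polynomials is invariant under multiplication by a linear polynomial, modulo the polynomial of the interpolation nodes. The proof needs no signed measures, no Newton interpolation formula, and no theorem on partial products. It also dispenses with two of the original hypotheses and uses only part of the Krein-type condition.
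\end{abstract}

\section{Introduction}
\label{intro}

Let $F_q^n$ be the space of words of length $n$ over $q$ symbols, with Hamming distance $d(x,y)$. We measure distances by the ``inner products''
\[ \langle x,y\rangle:=1-\frac{2d(x,y)}{n}\in T_n:=\left\{1-\frac{2d}{n} : d=0,1,\ldots,n\right\}. \]
Write $C_{n,q}(\ell,s)$ for the family of nonempty codes $C\subset F_q^n$ with $\ell\le\langle x,y\rangle\le s$ for all distinct $x,y\in C$, and $\mathcal{A}_q(n,\ell,s)$ for the largest size of such a code.

\begin{definition}
A function $h$ is {\em absolutely monotone} on $[-1,1)$ if $h^{(m)}\ge 0$ there for all $m\ge 0$. The {\em $h$-energy} of a code $C$ is
\[ E_h(C):=\sum_{x,y\in C,\ x\ne y}h(\langle x,y\rangle), \]
and $\mathcal{E}_h(n,M,\ell)$ is the least $h$-energy of a code of size $M$ in $C_{n,q}(\ell,1-2/n)$ (it is $+\infty$ if there is no such code).
\end{definition}

As a function on $T_n$, a real polynomial $p$ has a unique expansion $\sum_{i=0}^n p_iQ_i$ in the Krawtchouk polynomials of Section~\ref{adjacent}. We write $p\in F_{\ge}$ if $p_0>0$ and all $p_i\ge 0$. We write $p\in F_>$ if $p\not\equiv0$ and $p_i>0$ for $0\le i\le\min\{\deg p,n\}$. The set $F_>$ lies in $F_\ge$ and is closed under {\em positive combinations}, that is, linear combinations with positive coefficients. The linear programming bounds of Delsarte \cite{Del} and Yudin \cite{Y} use the classes
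\begin{align*}
\mathcal{F}_{n,\ell,s}&:=\{f\in F_\ge : f\le 0 \text{ on } [\ell,s]\},\\
\mathcal{G}^{(h)}_{n,\ell}&:=\{g\in F_\ge : g\le h \text{ on } [\ell,1)\}.
\end{align*}
They rest on the identity
\begin{equation}\label{main-id}
|C|\,p(1)+\sum_{x,y\in C,\ x\ne y}p(\langle x,y\rangle)=p_0|C|^2+\sum_{i=1}^n p_i\mathcal{M}_i(C),
\end{equation}
where $\mathcal{M}_i(C):=\sum_{x,y\in C}Q_i(\langle x,y\rangle)$. By Delsarte's theorem \cite{Del}, $\mathcal{M}_i(C)\ge0$ for all $i$, and $C$ is a $\tau$-design (an orthogonal array of strength $\tau$) exactly when $\mathcal{M}_i(C)=0$ for $1\le i\le\min\{\tau,n\}$.

For $\ell=-1$, universal bounds on the size are due to Levenshtein \cite{Lev95,Lev98}, and their energy counterparts were obtained in \cite{BDHSS-DCC}. Helleseth, Kl\o{}ve, and Levenshtein \cite{HKL06} bounded the size for $\ell>-1$ by polynomials of degree two. Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova, after treating spherical codes in \cite{BDHSS-int}, found polynomials $f\in\mathcal{F}_{n,\ell,s}$ and $g\in\mathcal{G}^{(h)}_{n,\ell}$ for general even degree $2k$. Their main theorem \cite[Theorem 5.2]{BDHSS} is the subject of this paper.

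The difficulty is to show that $f$ and $g$ lie in $F_\ge$. In \cite{BDHSS}, three signed measures are shown to be positive definite up to certain degrees, two new orthogonal systems are built, and their zeros are located. Then $f$ is expanded by the Christoffel--Darboux formula. The polynomial $g$ is expanded by Newton's formula, and the partial products are controlled by a theorem of Cohn and Kumar \cite[Theorem 3.1]{CK07}, whose proof needs a further chain of signed measures. The inequality $g\le h$ is a separate application of Rolle's theorem. The later accounts of such energy bounds known to us also go through partial products (see \cite[Appendix A]{BBDHSS} and \cite{BCDG}).

We replace all this by one induction. Two-term relations between adjacent polynomials show that the remainder of $(t-\ell)^m$, modulo the node polynomial, stays in a fixed closed cone contained in $F_>\cup\{0\}$. Summing over $m$ puts $g$ in the cone, and letting $m\to\infty$ puts $f$ in it. The quotients of the same divisions give $g\le h$ and the case of equality. Apart from Delsarte's theorem, we use only textbook facts about polynomials orthogonal with respect to a positive measure, and Bernstein's theorem on absolutely monotone functions.

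Several ingredients are borrowed. The polynomials, the quadrature formula, and the evaluation of the bounds are those of \cite{BDHSS}. The two-term relations are the classical ones for kernel polynomials \cite[Chapter I]{Chi}. Cohn and Kumar \cite[Sections 1 and 2]{CK07} point out that Hermite interpolants of polynomials are remainders, that the potentials $(1+t)^m$ suffice for testing universal optimality, and that packing is a limiting case of energy minimization. Our passage to the limit is power iteration for a nonnegative matrix. It is thus related to the use of Perron--Frobenius eigenvectors for cardinality bounds by Barg and Nogin \cite{BN} and Bachoc \cite{Bac}; for functions of nonnegative matrices, see \cite{MW}. The step that we have not seen elsewhere is the invariant cone of Lemma~\ref{cone} and its use for the interpolant.

Section~\ref{adjacent} recalls the classical facts. Section~\ref{construction} constructs the Levenshtein-type polynomial and its quadrature formula, and Section~\ref{section-cone} introduces the cone. The main theorem is stated and proved in Section~\ref{bounds}. An example in Section~\ref{example} shows that a nondegeneracy assumption on $h$, tacit in \cite{BDHSS}, is needed in the case of equality.

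\section{Krawtchouk and adjacent polynomials}
\label{adjacent}

Put $r_i:=(q-1)^i\binom{n}{i}$ and $S_j:=r_0+\cdots+r_j$, and let $\mu_n$ be the probability measure with mass $q^{-n}r_d$ at $1-2d/n$, $d=0,\ldots,n$. The normalized Krawtchouk polynomials $Q_0,\ldots,Q_n$ are the orthogonal polynomials of $\mu_n$ with $Q_i(1)=1$. They have positive leading coefficients and satisfy $\int Q_i^2\,d\mu_n=1/r_i$. Every polynomial $p$ has $p_0=\int p\,d\mu_n$.

Levenshtein's adjacent polynomials \cite[Section 6.2]{Lev98} are
\begin{equation}\label{P-def}
P_j:=Q_j^{1,0}=\frac{1}{S_j}\sum_{i=0}^j r_iQ_i,\qquad 0\le j\le n-1.
\end{equation}
Clearly $P_j\in F_>$, $P_j(1)=1$, and $\int P_j\,d\mu_n=1/S_j$. They have positive leading coefficients and are orthogonal with respect to the positive measure $(1-t)\,d\mu_n(t)$. Hence \cite[Sections 3.2 and 3.3]{Sze} the zeros $t_{j,1}^{1,0}<\cdots<t_{j,j}^{1,0}$ of $P_j$ lie in $(-1,1)$, the zeros of consecutive polynomials strictly interlace, and
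\begin{equation}\label{rec}
(t-a_j)P_j=b_jP_{j+1}+c_jP_{j-1},\qquad b_j,c_j>0,\quad 1\le j\le n-2.
\end{equation}

\section{Construction of Levenshtein-type polynomials}
\label{construction}

\subsection{The polynomials $Q_j^{1,\ell}$}

Fix $k$ with $1\le k\le n-2$, and abbreviate $\xi_i:=t_{k,i}^{1,0}$. From now on we assume
\begin{equation}\label{ell-cond}
-1\le\ell<t_{k,1}^{1,0},\qquad \frac{P_{k+1}(\ell)}{P_k(\ell)}<1.
\end{equation}
For $j\le k$ the zeros of $P_j$ lie in $[\xi_1,\xi_k]$, so $P_j(\ell)$ has sign $(-1)^j$. The ratios $\kappa_j:=P_{j+1}(\ell)/P_j(\ell)$ therefore satisfy $\kappa_j<0$ for $j<k$, while $\kappa_k<1$. Define $U_j:=Q_j^{1,\ell}$ by
\begin{equation}\label{U-def}
(t-\ell)U_j=\frac{1-\ell}{1-\kappa_j}\,(P_{j+1}-\kappa_jP_j),\qquad 0\le j\le k.
\end{equation}
This is the normalized Christoffel--Darboux kernel of \cite{BDHSS}, written as a quotient. It has degree $j$ and $U_j(1)=1$; in particular $U_0=P_0=1$.

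\begin{lemma}\label{two-term}
{\rm (a)} For $0\le j\le k-1$, $(t-\ell)U_j$ is a positive combination of $P_j$ and $P_{j+1}$.

{\rm (b)} For $1\le j\le k$, $P_j$ is a positive combination of $U_{j-1}$ and $U_j$.

{\rm (c)} For $\theta>0$, the polynomial $P_k-\theta U_{k-1}$ is negative at $\xi_k$ and has one simple zero in each of the $k$ intervals $(\xi_1,\xi_2),\ldots,(\xi_{k-1},\xi_k),(\xi_k,\infty)$.
\end{lemma}

{\it Proof.} Part (a) is \eqref{U-def} with $\kappa_j<0$. Setting $t=\ell$ in \eqref{rec} gives $\ell-a_j=b_j\kappa_j+c_j/\kappa_{j-1}$. Multiply this by $P_j$ and subtract it from \eqref{rec} to get
\[ (t-\ell)P_j=b_j(P_{j+1}-\kappa_jP_j)+\frac{c_j}{|\kappa_{j-1}|}(P_j-\kappa_{j-1}P_{j-1}). \]
Dividing by $t-\ell$ proves (b). By (a), $U_{k-1}(\xi_i)$ has the sign of $P_{k-1}(\xi_i)$, which is $(-1)^{k-i}$ by interlacing. So $P_k-\theta U_{k-1}$ has sign $(-1)^{k-i+1}$ at $\xi_i$. It has degree $k$ and is positive near $+\infty$, and (c) follows. \hfill $\Box$ \smallskip

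By (b) we may write
\begin{equation}\label{Pk}
P_k=aU_k+bU_{k-1},\qquad a,b>0.
\end{equation}
Then (c) applies to $aU_k$. Thus the largest zero $t_{k,k}^{1,\ell}$ of $U_k$ exceeds $\xi_k$, and $U_k<0$ on $[\xi_k,t_{k,k}^{1,\ell})$. Since $\xi_k<1$ and $U_k(1)=1$, we have $t_{k,k}^{1,\ell}<1$.

\subsection{The polynomial $f_{2k}^{n,\ell,s}$ and the quadrature formula}

From now on we also assume
\begin{equation}\label{s-cond}
t_{k,k}^{1,0}<s<t_{k,k}^{1,\ell},
\end{equation}
so that $s<1$, and we put
\[ W(t):=U_{k-1}(s)U_k(t)-U_k(s)U_{k-1}(t). \]

\begin{lemma}\label{W-lemma}
The polynomial $W$ is a positive combination of $U_{k-1}$ and $U_k$, and $P_k$ is a positive combination of $U_{k-1}$ and $W$. The zeros of $W$ satisfy $\ell<\alpha_1<\cdots<\alpha_k=s$.
\end{lemma}

{\it Proof.} We have just seen that $U_k(s)<0$. Since $s>\xi_k$, both $P_{k-1}(s)$ and $P_k(s)$ are positive, so $U_{k-1}(s)>0$ by Lemma~\ref{two-term}(a). This proves the first claim. By \eqref{Pk},
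\[ aW=U_{k-1}(s)P_k-P_k(s)U_{k-1}. \]
This proves the second claim and shows that Lemma~\ref{two-term}(c) applies to a positive multiple of $W$. The zero of $W$ in $(\xi_k,\infty)$ is $s$. \hfill $\Box$ \smallskip

In particular $W(1)>0$. The Levenshtein-type polynomial of \cite{BDHSS} is
\begin{equation}\label{f-def}
f_{2k}^{n,\ell,s}(t):=(t-\ell)(t-s)\bigl(Q_{k-1}^{1,\ell,s}(t)\bigr)^2,\qquad
Q_{k-1}^{1,\ell,s}(t):=\frac{(1-s)W(t)}{W(1)(t-s)},
\end{equation}
where the kernel $Q_{k-1}^{1,\ell,s}$ is again written as a quotient. Put $\alpha_0:=\ell$. Let $\rho_0,\ldots,\rho_{k+1}$ be the $\mu_n$-integrals of the Lagrange basis polynomials for the nodes $\alpha_0,\ldots,\alpha_k,1$.

\begin{lemma}\label{quadrature}
Every polynomial $p$ of degree at most $2k$ satisfies
\begin{equation}\label{QF}
p_0=\rho_{k+1}p(1)+\sum_{i=0}^k\rho_ip(\alpha_i).
\end{equation}
Moreover,
\begin{equation}\label{rho}
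\rho_{k+1}=\frac{U_{k-1}(s)I_k-U_k(s)I_{k-1}}{U_{k-1}(s)-U_k(s)},\qquad
I_j:=\frac{r_{j+1}Q_{j+1}(\ell)}{S_jS_{j+1}\bigl(P_{j+1}(\ell)-P_j(\ell)\bigr)}.
\end{equation}
\end{lemma}

{\it Proof.} The difference between $p$ and its Lagrange interpolant is $(1-t)(t-\ell)Wu$, where $u$ is a polynomial with $\deg u\le k-2$. By \eqref{U-def}, $(t-\ell)W$ is a linear combination of $P_{k-1},P_k,P_{k+1}$. So the difference has integral zero, which gives \eqref{QF}.

The basis polynomial of the node $1$ is $(t-\ell)W(t)/((1-\ell)W(1))$. Its integral is \eqref{rho}, because \eqref{U-def} and \eqref{P-def} give
\[ \int\frac{t-\ell}{1-\ell}\,U_j\,d\mu_n=\frac{S_{j+1}^{-1}-\kappa_jS_j^{-1}}{1-\kappa_j}
=\frac{S_{j+1}P_{j+1}(\ell)-S_jP_j(\ell)}{S_jS_{j+1}\bigl(P_{j+1}(\ell)-P_j(\ell)\bigr)}=I_j. \]
\hfill $\Box$

\section{An invariant cone of positive definite polynomials}
\label{section-cone}

The {\em $(k,\ell)$-strengthened Krein condition}, a hypothesis of \cite[Theorem 5.2]{BDHSS}, requires $(t-\ell)U_iU_j\in F_>$ for all $0\le i,j\le k$ with $(i,j)\ne(k,k)$. By Lemma~\ref{W-lemma}, its cases $i\in\{k-1,k\}$, $j\le k-1$ imply
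\begin{equation}\label{Krein}
(t-\ell)WU_j\in F_>,\qquad 0\le j\le k-1,
\end{equation}
and this is all we assume. (Conditions of this reduced form are used for cardinality bounds in \cite{BDHSS-int,BCDG}.)

Let $\Phi:=(t-\ell)W^2$, a positive multiple of $(t-s)f_{2k}^{n,\ell,s}$. Let $\mathcal{K}$ be the cone of nonnegative linear combinations of the $2k+1$ polynomials
\begin{equation}\label{generators}
1,\qquad (t-\ell)U_j,\qquad (t-\ell)WU_j\qquad(0\le j\le k-1).
\end{equation}
Their degrees are $0,1,\ldots,2k$. They therefore form a basis of the space $\mathcal{P}_{2k}$ of polynomials of degree at most $2k$, and $\mathcal{K}$ is closed in $\mathcal{P}_{2k}$. All of them lie in $F_>$, by Lemma~\ref{two-term}(a) and \eqref{Krein}. Hence
\begin{equation}\label{K-pos}
\mathcal{K}\setminus\{0\}\subset F_>.
\end{equation}

\begin{lemma}\label{cone}
If $p\in\mathcal{K}$, then $(t-\ell)p=\tilde p+\lambda\Phi$ with $\tilde p\in\mathcal{K}$ and $\lambda\ge0$.
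\end{lemma}

{\it Proof.} It suffices to treat the generators \eqref{generators}, and the case $p=1$ is clear. By Lemmas~\ref{two-term}(b) and \ref{W-lemma}, each of $P_0,\ldots,P_k$ is a nonnegative combination of $U_0,\ldots,U_{k-1},W$. So Lemma~\ref{two-term}(a) gives, for $0\le j\le k-1$,
\[ (t-\ell)U_j=\sum_{i=0}^{k-1}\lambda_{ji}U_i+\lambda_jW,\qquad \lambda_{ji},\lambda_j\ge0. \]
Multiplying by $t-\ell$ settles the case $p=(t-\ell)U_j$, because $(t-\ell)W=(t-\ell)WU_0$ is a generator. Multiplying by $(t-\ell)W$ instead settles the case $p=(t-\ell)WU_j$. \hfill $\Box$

\begin{corollary}\label{powers}
For every $m\ge0$,
\begin{equation}\label{division}
(t-\ell)^m=G_m+\Phi\sigma_m,
\end{equation}
where $G_m\in\mathcal{K}$ and $\sigma_m$ is a polynomial in $t-\ell$ with nonnegative coefficients.
\end{corollary}

{\it Proof.} Take $G_0=1$ and $\sigma_0=0$. Given $G_m$ and $\sigma_m$, write $(t-\ell)G_m=G_{m+1}+\lambda\Phi$ by Lemma~\ref{cone}, and put $\sigma_{m+1}=(t-\ell)\sigma_m+\lambda$. \hfill $\Box$

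\section{Bounding cardinalities and energies}
\label{bounds}

The {\em data} of a function $u$ are the $2k+1$ numbers
\[ u(\alpha_0),\ldots,u(\alpha_k),\qquad u'(\alpha_1),\ldots,u'(\alpha_k). \]
A polynomial has zero data exactly when $\Phi$ divides it. So the data are linear coordinates on $\mathcal{P}_{2k}$, and $G_m$ has the same data as $(t-\ell)^m$. The Hermite interpolant $H((t-s)f_{2k}^{n,\ell,s};h)$ is, by definition, the element of $\mathcal{P}_{2k}$ with the same data as $h$.

We use Bernstein's theorem \cite[Chapter IV, Theorem 3a]{Wid}: if $h$ is absolutely monotone on $[-1,1)$, then\footnote{The proof is short. The Taylor remainder $R_m$ of $h$ at $\ell$ equals $(t-\ell)^{m+1}$ times $\frac1{m!}\int_0^1(1-v)^mh^{(m+1)}(\ell+v(t-\ell))\,dv$, and this factor is nonnegative and nondecreasing in $t$. For $\ell\le t<t'<1$ it follows that $0\le R_m(t)\le\left(\frac{t-\ell}{t'-\ell}\right)^{m+1}h(t')\to0$.}
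\begin{equation}\label{Bernstein}
h(t)=\sum_{m=0}^\infty\gamma_m(t-\ell)^m\quad\text{on }[\ell,1),\qquad \gamma_m:=\frac{h^{(m)}(\ell)}{m!}\ge0.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{ell-cond}, \eqref{s-cond}, and either the $(k,\ell)$-strengthened Krein condition or just its consequence \eqref{Krein}.

{\rm (a)} The polynomial $f:=f_{2k}^{n,\ell,s}$ lies in $F_>$ and in $\mathcal{F}_{n,\ell,s}$, and
\begin{equation}\label{size-bound}
\mathcal{A}_q(n,\ell,s)\le\frac{f(1)}{f_0}=\frac1{\rho_{k+1}}=L_{2k}(n,\ell,s),
\end{equation}
where
\[ L_{2k}(n,\ell,s):=\frac{S_k\bigl(Q_{k-1}^{1,\ell}(s)-Q_k^{1,\ell}(s)\bigr)}
{\dfrac{r_{k+1}Q_{k+1}(\ell)Q_{k-1}^{1,\ell}(s)}{S_{k+1}\bigl(Q_{k+1}^{1,0}(\ell)-Q_k^{1,0}(\ell)\bigr)}-
\dfrac{r_kQ_k(\ell)Q_k^{1,\ell}(s)}{S_{k-1}\bigl(Q_k^{1,0}(\ell)-Q_{k-1}^{1,0}(\ell)\bigr)}}. \]

{\rm (b)} Let $M:=f(1)/f_0$, and let $h\not\equiv0$ be absolutely monotone on $[-1,1)$. Then $g:=H((t-s)f;h)$ lies in $F_>$ and in $\mathcal{G}^{(h)}_{n,\ell}$, and
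\begin{equation}\label{energy-bound}
\mathcal{E}_h(n,M,\ell)\ge M(Mg_0-g(1))=M^2\sum_{i=0}^k\rho_ih(\alpha_i).
\end{equation}

{\rm (c)} For a code $C\in C_{n,q}(\ell,1-2/n)$ consider the statements:
\begin{itemize}
\item[\rm (i)] $C$ attains \eqref{size-bound}, that is, $C\in C_{n,q}(\ell,s)$ and $|C|=M$;
\item[\rm (ii)] $C$ is a $2k$-design, and all inner products of distinct words of $C$ are zeros of $f$;
\item[\rm (iii)] $C$ attains \eqref{energy-bound}, that is, $|C|=M$ and $E_h(C)=M(Mg_0-g(1))$.
\end{itemize}
Then {\rm (i)} and {\rm (ii)} are equivalent and imply {\rm (iii)}. All three are equivalent unless $h$ coincides on $[\ell,1)$ with a polynomial of degree at most $2k$.
\end{theorem}

{\it Proof.} (a) Consider $G_m/(m(s-\ell)^{m-1})\in\mathcal{K}$ for $m\ge1$. Its data are
\[ \frac{(\alpha_i-\ell)^m}{m(s-\ell)^{m-1}}\quad(0\le i\le k),\qquad
\left(\frac{\alpha_i-\ell}{s-\ell}\right)^{m-1}\quad(1\le i\le k). \]
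As $m\to\infty$ they all tend to $0$, except the derivative at $\alpha_k=s$, which equals $1$. By \eqref{f-def}, $f'(s)>0$ and the limits are the data of $f/f'(s)$. Since $\mathcal{K}$ is closed, $f\in\mathcal{K}$, and so $f\in F_>$ by \eqref{K-pos}. Also $f\le0$ on $[\ell,s]$, so $f\in\mathcal{F}_{n,\ell,s}$.

For $C\in C_{n,q}(\ell,s)$, identity \eqref{main-id} reads
\begin{equation}\label{slack-f}
|C|\bigl(f(1)-f_0|C|\bigr)=\sum_{x\ne y}\bigl(-f(\langle x,y\rangle)\bigr)+\sum_{i=1}^nf_i\mathcal{M}_i(C).
\end{equation}
Every term on the right is nonnegative, so $|C|\le f(1)/f_0$. Formula \eqref{QF} gives $f_0=\rho_{k+1}f(1)$, and \eqref{rho} gives $1/\rho_{k+1}=L_{2k}(n,\ell,s)$.

(b) The power series \eqref{Bernstein} can be differentiated termwise, so the data of its partial sums converge to the data of $h$. Hence $g=\sum_m\gamma_mG_m\in\mathcal{K}$. Some $\gamma_m$ is positive, so $g(s)=h(s)>0$, and $g\in F_>$ by \eqref{K-pos}. By \eqref{division},
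\begin{equation}\label{error}
h(t)-g(t)=\sum_{m=0}^\infty\gamma_m\Phi(t)\sigma_m(t)\ge0,\qquad t\in[\ell,1),
\end{equation}
because every term is nonnegative. Thus $g\in\mathcal{G}^{(h)}_{n,\ell}$.

For $C\in C_{n,q}(\ell,1-2/n)$ of size $M$, identity \eqref{main-id} reads
\begin{equation}\label{slack-g}
E_h(C)-M(Mg_0-g(1))=\sum_{x\ne y}(h-g)(\langle x,y\rangle)+\sum_{i=1}^ng_i\mathcal{M}_i(C),
\end{equation}
and again every term on the right is nonnegative. The equality in \eqref{energy-bound} is \eqref{QF} for $g$, since $M\rho_{k+1}=1$ and $g(\alpha_i)=h(\alpha_i)$.

(c) Both (i) and (ii) imply $C\in C_{n,q}(\ell,s)$. For such a code, (i) says that the left side of \eqref{slack-f} vanishes. Statement (ii) says that every term on the right vanishes, because $f\in F_>$ has degree $2k$. So (i) and (ii) are equivalent. When they hold, the right side of \eqref{slack-g} vanishes, which gives (iii).

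Finally, suppose that $\gamma_m>0$ for some $m>2k$. Comparing degrees in \eqref{division} shows that $\sigma_m\not\equiv0$, so $\sigma_m(t)>0$ for $t>\ell$. By \eqref{error}, $h-g$ then vanishes on $[\ell,1)$ only at the zeros of $\Phi$, and these lie in $[\ell,s]$. Hence (iii) and \eqref{slack-g} force $C\in C_{n,q}(\ell,s)$, which gives (i). \hfill $\Box$

\begin{remark}
{\rm The statement in \cite{BDHSS} has two more hypotheses,
\[ \ell>t_{k+1,1}^{1,0}\qquad\text{and}\qquad \frac{U_k(s)}{U_{k-1}(s)}>\frac{U_k(\ell)}{U_{k-1}(\ell)}. \]
Neither was used above, and the value $\ell=-1$ is now included. The signs of $\rho_0,\ldots,\rho_k$ played no role either.}
\end{remark}

\begin{remark}
{\rm The two provisos on $h$ are implicit in \cite{BDHSS}. For $h\equiv0$ the bound \eqref{energy-bound} is trivially true, but $g=0$ violates the requirement $g_0>0$. If $h$ is a polynomial of degree at most $2k$, then $g=h$, whereas the argument for equality in \cite{BDHSS} needs the graphs of $g$ and $h$ to meet only at the nodes. Every strictly absolutely monotone $h$ satisfies both provisos.}
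\end{remark}

\section{An example}
\label{example}

Take $q=2$, $n=7$, $k=1$, $\ell=-3/7$, and $s=1/7$, which corresponds to distances from $3$ to $5$. Then
\[ P_1=\frac{7t+1}{8},\qquad P_2=\frac{49t^2+14t-5}{58},\qquad \kappa_1=\frac4{29},\qquad U_1=\frac{7t-2}{5}. \]
Here $t-\ell=Q_1+3/7$ and $(t-\ell)U_1=(42Q_2+7Q_1+1)/35$, and all hypotheses of \cite[Theorem 5.2]{BDHSS} hold. We get $f=(t+3/7)(t-1/7)$ and $M=L_2(7,\ell,s)=15$.

For $h\equiv1$ the bound \eqref{energy-bound} equals $M(M-1)$. It is attained by any $15$ words that agree in their last two coordinates. No such code has all its distances in $\{3,5\}$, since among any three binary words two are at even distance. So (iii) does not imply (ii) without some restriction on $h$.

\begin{thebibliography}{99}

\bibitem{Bac} C. Bachoc, Linear programming bounds for codes in Grassmannian spaces, {\it IEEE Trans. Inform. Theory} 52 (2006); arXiv:math/0610812.

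\bibitem{BN} A. Barg, D. Nogin, Spectral approach to linear programming bounds on codes, {\it Probl. Inf. Transm.} 42 (2006); arXiv:cs/0512025.

\bibitem{BBDHSS} S. Borodachov, P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, Bounds on energy and potentials of discrete measures on the sphere, arXiv:2412.07442.

\bibitem{BCDG} P. Boyvalenkov, D. Cherkashin, P. Dragnev, P. Grabner, Levenshtein-type bounds for $(a,b)$-avoiding spherical codes, arXiv:2611.08709.

\bibitem{BDHSS-DCC} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, Energy bounds for codes and designs in Hamming spaces, {\it Des. Codes Cryptogr.} 82 (2017); arXiv:1510.03406.

\bibitem{BDHSS-int} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, On spherical codes with inner products in a prescribed interval, {\it Des. Codes Cryptogr.} 87 (2019); arXiv:1801.07334.

\bibitem{BDHSS} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, Universal bounds for size and energy of codes of given minimum and maximum distances, arXiv:1910.07274.

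\bibitem{Chi} T. S. Chihara, {\it An Introduction to Orthogonal Polynomials}, Gordon and Breach, 1978.

\bibitem{CK07} H. Cohn, A. Kumar, Universally optimal distribution of points on spheres, {\it J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{Del} P. Delsarte, An algebraic approach to the association schemes of coding theory, {\it Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{HKL06} T. Helleseth, T. Kl\o{}ve, V. I. Levenshtein, A bound for codes with given minimum and maximum distances, {\it Proc. IEEE Int. Symp. Inform. Theory}, 2006.

\bibitem{Lev95} V. I. Levenshtein, Krawtchouk polynomials and universal bounds for codes and designs in Hamming spaces, {\it IEEE Trans. Inform. Theory} 41 (1995), 1303--1321.

\bibitem{Lev98} V. I. Levenshtein, Universal bounds for codes and designs, in {\it Handbook of Coding Theory}, Elsevier, 1998, 499--648.

\bibitem{MW} C. A. Micchelli, R. A. Willoughby, On functions which preserve the class of Stieltjes matrices, {\it Linear Algebra Appl.} 23 (1979), 141--156.

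\bibitem{Sze} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Wid} D. V. Widder, {\it The Laplace Transform}, Princeton Univ. Press, 1941.

\bibitem{Y} V. A. Yudin, The minimum of potential energy of a system of point charges, {\it Discrete Math. Appl.} 3 (1993), 75--81.

\end{thebibliography}

\end{document}
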